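\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbf F}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title[The optimal rate of the vanishing viscosity limit]{The optimal rate of the vanishing viscosity limit for Mean Field Games with nonlocal couplings}
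\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the solutions of a Mean Field Game system with smoothing couplings converge as the viscosity $\nu$ tends to zero, on any time interval and in the presence of shocks. For monotone couplings and a bounded initial density of bounded variation, the error in the value function, the error in the distribution tested against $C^2$ functions, and the squared Wasserstein distance are $O(\nu\log(1/\nu))$. Without monotonicity, the same holds for almost every perturbation of the costs, and every first-order equilibrium is then a limit of viscous ones. For strongly monotone couplings, with or without common noise, the values converge uniformly in the initial measure at the rate $(\nu\log(1/\nu))^{1/2}$. Examples show that both rates are optimal.
\end{abstract}

\maketitle

\section*{Introduction}

We find the optimal rate of convergence in the vanishing viscosity limit for Mean Field Games (MFG) with smoothing couplings. The time horizon is arbitrary and the limit may have shocks. We treat monotone games and generic games without monotonicity, and we show that the rates are exact, logarithm included.

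Since the work of Lasry and Lions \cite{LL}, a small viscosity has been a standard way to construct and to approximate the equilibria of deterministic MFG. The first error estimates are due to Tang and Zhang \cite{TZ}. The true size of the error has remained an open problem.

The system under consideration is
\begin{equation}\label{MFG}
\begin{cases}
-\partial_t u^\nu-\nu\Delta u^\nu+H(x,Du^\nu)=F(x,m^\nu_t) &\text{in } (0,T)\times\T^d,\\[1mm]
\partial_t m^\nu-\nu\Delta m^\nu-\dv\big(m^\nu D_pH(x,Du^\nu)\big)=0 &\text{in } (0,T)\times\T^d,\\[1mm]
m^\nu_0=m_0,\qquad u^\nu(T,\cdot)=G(\cdot,m^\nu_T).
\end{cases}
\end{equation}
Here $u^\nu$ is the value function of a small player, $m^\nu_t$ is the distribution of the players at time $t$, and $\nu\ge0$ measures their idiosyncratic noise. The Hamiltonian is uniformly convex in the gradient. The game is called monotone if, for $\Phi=F$ and $\Phi=G$ and all probability measures $m,m'$,
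\begin{equation}\label{mono}
\int_{\T^d}(\Phi(x,m)-\Phi(x,m'))(m-m')(dx)\ge0 .
\end{equation}

There are two obstacles. Since $u^0$ is only semiconcave, the limiting drift is discontinuous, and the stability theory for Lipschitz drifts does not apply to the second equation. Moreover, the quantity in \eqref{mono} is quadratic in the error. A bound of order $\nu$ for it gives at best $\nu^{1/2}$ for the couplings and, hence, for the value function.

We set $\delta_\nu=\nu\log(1/\nu)$ and measure the error by
\[
\cE(u,m;u',m')=\|u-u'\|_\infty+\sup_{t\in[0,T]}\|m_t-m_t'\|_{-2}+\sup_{t\in[0,T]}\dd_2^2(m_t,m_t'),
\]
where $\|\cdot\|_{-2}$ is the norm dual to $C^2$ and $\dd_2$ is the quadratic Wasserstein distance. Our main result (Theorem \ref{thm.main}) is that, if the game is monotone and $m_0\in L^\infty\cap BV$, then
\begin{equation}\label{rate}
\cE(u^\nu,m^\nu;u^0,m^0)\le C\delta_\nu .
\end{equation}
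No strict or strong form of \eqref{mono} is needed. Each of the three terms in $\cE$ can be of order $\delta_\nu$ for smooth data (Proposition \ref{prop.ex1}).

If \eqref{mono} is dropped, there may be many equilibria. We show that, for almost every perturbation of the costs by trigonometric polynomials, the first-order system has a finite and odd number of solutions. Every viscous solution satisfies \eqref{rate} with one of them, and each of them is reached in this way (Theorem \ref{thm.generic}). For such data, vanishing viscosity does not select among the equilibria.

The constant in \eqref{rate} has to depend on $m_0$. For strongly monotone couplings, the master fields $U^\nu(x,m_0)=u^\nu(0,x)$ converge at the rate $\delta_\nu^{1/2}$ uniformly over all probability measures (Theorem \ref{thm.uniform}), and in general no faster (Proposition \ref{prop.ex2}). The uniform estimate also holds with a common noise (Theorem \ref{thm.common}). We do not know whether \eqref{rate} holds with a common noise, or when $m_0$ is bounded but not of bounded variation.

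We rely on bounded densities and semiconcavity, as do Cardaliaguet and Souganidis \cite{CS}. Building on Lions \cite{Li} and Bertucci \cite{Be}, they compare two solutions $U_1,U_2$ of the master equation without idiosyncratic noise through the sign of
\[
\int(U_1(x,m)-U_2(x,m'))(m-m')(dx).
\]
To cope with the shocks, they evaluate this quantity only at measures with a bounded density. The price is a penalization $\ep\|m\|_\infty$, which semiconcavity keeps under control along the optimal flow. In \cite{CS} this serves to prove uniqueness. We use bounded densities, along the solutions of \eqref{MFG}, to compare two different viscosities. A similar inequality follows, with a logarithmic penalization: for monotone games, Proposition \ref{prop.cross} gives
\begin{equation}\label{cross0}
\int_{\T^d}(U^\nu(x,m)-U^0(x,m'))(m-m')(dx)\ge-C\nu(1+\log\|m\|_\infty).
\end{equation}
The same proposition leads to the uniform rate.

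To remove the square root we need three further steps. The first is that, when the initial density is bounded, the position and the momentum of a viscous player follow the Hamiltonian flow up to a martingale with variance $O(\nu)$. This flow is regular in phase space, whatever the shocks, so the error in the distribution can be carried back to the initial time. The second is that, against a density in $L^\infty\cap BV$, a nonlinear function of the gradient of a semiconcave function depends in a Lipschitz way on the function itself, in the uniform norm. Together, these facts show that the optimal flow responds in a Lipschitz way to a change of the costs. The third step is to compare three optimal flows instead of two, the third one being a free test object. The resulting inequality is quadratic on both sides.

MFG were introduced in \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. After \cite{TZ}, which deals with local and nonlocal couplings, Yu, Du and Tang \cite{YDT} obtained the rate $\nu^{1/2}$ for a class of nonseparable Hamiltonians from the stability of forward-backward stochastic differential equations. The most recent work we know on rates for \eqref{MFG} is by Ciampa and Goffi \cite{CiaG}. To our knowledge, no estimate better than $\nu^{1/2}$ was available for the value function of the coupled system once shocks form, and no rate was known with both shocks and a common noise. For a single Hamilton-Jacobi equation, the classical rate is $\nu^{1/2}$ (Crandall and Lions \cite{CL}). In the uniformly convex case it improves to $\nu$ in $L^1$ (Lin and Tadmor \cite{LT}) and to $\delta_\nu$ in $L^\infty$ (Chaintron and Daudin \cite{ChD}, Cirant and Goffi \cite{CirG}), and the logarithm is necessary (Qian, Sprekeler, Tran and Yu \cite{QSTY}). Thus \eqref{rate} says that the coupling causes no loss.

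Several of our tools come from elsewhere. Proposition \ref{prop.HJ} is a version of the result of \cite{ChD,CirG}. Its proof uses the adjoint method of Evans \cite{Ev} and, as in those papers, the entropy. The second bound in Lemma \ref{lem.hess} is a variant of the second-order estimates for MFG in Gomes, Pimentel and Voskanyan \cite{GPV}. Transporting a test function by the limiting flow is the usual way to estimate weak errors; see Talay and Tubaro \cite{TT}. The comparison of three flows adapts the proof of the Baillon-Haddad theorem \cite{BH}. Finally, the genericity argument follows Smale \cite{Sm} and, for maps that are not $C^1$, Rader \cite{Ra}. Other generic properties of first-order MFG were obtained by Bressan and Nguyen \cite{BN}.

\subsection*{Organization of the paper}
Section 1 contains a lemma on semiconcave functions, the assumptions and the facts we need from optimal control. In section 2 we compare solutions at bounded densities and obtain the uniform rate. Section 3 proves \eqref{rate} for monotone games, and section 4 treats games without monotonicity. The examples are in section 5.

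\subsection*{Notation}
We write $\T^d=\R^d/\mathbb Z^d$ and lift functions and paths to $\R^d$ when convenient. Integrals without a domain are over $\T^d$. The set of probability measures on $\T^d$ is $\cP$, with Wasserstein distances $\dd_1$ and $\dd_2$. A measure is identified with its density, and $\|m\|_\infty=+\infty$ if it has no bounded density. Note that $\|m\|_\infty\ge1$ for $m\in\cP$. Matrices and tensors carry the Euclidean norm, $\|\varphi\|_{C^k}=\max_{j\le k}\|D^j\varphi\|_\infty$, and $\|\sigma\|_{-k}=\sup\{\int\varphi\,d\sigma:\|\varphi\|_{C^k}\le1\}$. Viscosities belong to $[0,1/e]$ and $\delta_0=0$, so that $\nu\le\delta_\nu\le1$. The positive constants $C$ and $c$ may change from line to line. They depend on $d,T,H,F,G$ and on the bounds named in each statement, but never on the viscosity.

\section{Preliminaries and assumptions}

\subsection*{A key lemma on semiconcave functions}
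If two semiconcave functions are at uniform distance $\ep$, their gradients are in general only $\ep^{1/2}$ apart in $L^2$. The next lemma shows that this loss disappears after integration against a density of bounded variation.

\begin{lem}\label{lem.key}
Let $v,v'\in C(\T^d)$ satisfy $D^2v\le KI$ and $D^2v'\le KI$ in the sense of distributions, with $K>0$. There is $C=C(d,K)$ such that
\begin{equation}\label{key1}
\int|D^2v|\le C\qquad\text{and}\qquad\int|Dv-Dv'|^2\,dx\le C\|v-v'\|_\infty .
\end{equation}
Moreover, if $\mathcal O$ is a closed ball containing the values of $Dv$ and $Dv'$, $\Psi\in C^2(\T^d\times\mathcal O)$ and $\rho\in L^\infty\cap BV$, then
\begin{equation}\label{key2}
\Big|\int\big(\Psi(x,Dv')-\Psi(x,Dv)\big)\rho\,dx\Big|\le C\|\Psi\|_{C^2}\Big(\|\rho\|_\infty+\int|D\rho|\Big)\|v-v'\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
After mollification we may assume that $v$, $v'$ and $\rho$ are smooth. The norm of the nonnegative matrix $KI-D^2v$ is at most its trace. Hence
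\begin{equation}\label{trace}
|D^2v|\le2dK-\Delta v,
\end{equation}
and the first bound in \eqref{key1} follows by integration. For the second, set $w=v'-v$ and write $\int|Dw|^2=-\int w\Delta w\le C\|w\|_\infty$.

By Taylor's formula and an integration by parts, the integral in \eqref{key2} differs from
\[
-\int w\,\dv\big(\rho\,D_p\Psi(x,Dv)\big)\,dx
\]
by at most $\|\Psi\|_{C^2}\|\rho\|_\infty\int|Dw|^2$. The divergence is bounded pointwise by $C\|\Psi\|_{C^2}\big(|D\rho|+|\rho|(1+|D^2v|)\big)$, and \eqref{key1} completes the proof.
\end{proof}

\subsection*{The assumptions}
The following two conditions are in force in the whole paper. The Hamiltonian is smooth on $\T^d\times\R^d$ and, for some $C_0>0$,
\begin{equation}\label{H}
C_0^{-1}I\le D^2_{pp}H\le C_0I\qquad\text{and}\qquad|D_xH(x,p)|\le C_0(1+|p|).
\end{equation}
The couplings are smoothing in the following sense. For $\Phi=F$ and $\Phi=G$, the functions $\Phi(\cdot,m)$ are of class $C^3$, and
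\begin{equation}\label{FG}
\Phi(x,m)-\Phi(x,m')=\int_0^1\!\!\int K_\Phi\big(x,m'+\tau(m-m'),y\big)(m-m')(dy)\,d\tau
\end{equation}
for a kernel such that $D^i_xD^j_yK_\Phi$ is continuous on $\T^d\times\cP\times\T^d$ for $0\le i,j\le3$. In particular,
\begin{equation}\label{FGlip}
\|\Phi(\cdot,m)\|_{C^3}\le C\qquad\text{and}\qquad\|\Phi(\cdot,m)-\Phi(\cdot,m')\|_{C^3}\le C\|m-m'\|_{-2}.
\end{equation}

Monotonicity is assumed only where stated. For the uniform rate we use its strong form: there is $\alpha_0>0$ such that, for $\Phi=F$ and $\Phi=G$,
\begin{equation}\label{strong}
\int(\Phi(x,m)-\Phi(x,m'))(m-m')(dx)\ge\alpha_0\|\Phi(\cdot,m)-\Phi(\cdot,m')\|_\infty^2 .
\end{equation}
For instance, the convolution with a smooth kernel satisfies \eqref{FG}. It is monotone if the Fourier coefficients of the kernel have nonnegative real parts, and strongly monotone if, in addition, the kernel is even.

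\subsection*{The problem of a single player}
A \emph{cost} is a pair $\ff=(f,g)\in C([0,T];C^2(\T^d))\times C^2(\T^d)$, and a \emph{flow} is an element $m$ of $C([0,T];\cP)$. We set
\[
\|\ff\|=\int_0^T\|f_t\|_{C^2}\,dt+\|g\|_{C^2},\qquad\la\ff,m\ra=\int_0^T\!\!\int f_t\,dm_t\,dt+\int g\,dm_T .
\]
Since flows are continuous in time,
\begin{equation}\label{dual}
\|m-m'\|_*:=\sup_{t\in[0,T]}\|m_t-m'_t\|_{-2}=\sup_{\|\hh\|\le1}\la\hh,m-m'\ra .
\end{equation}

Let $u=u^\nu[\ff]$ be the viscosity solution of
\begin{equation}\label{HJ}
-\partial_tu-\nu\Delta u+H(x,Du)=f,\qquad u(T,\cdot)=g .
\end{equation}
We recall some classical facts, for which we refer to \cite{CaSi,CH,FS}. With $L(x,a)=\sup_p(-p\cdot a-H(x,p))$ and $B$ a Brownian motion, $u$ is the value function of the problem of minimizing
\begin{equation}\label{control}
\E\Big[\int_t^T\big(L(X_s,\alpha_s)+f_s(X_s)\big)ds+g(X_T)\Big],\qquad dX_s=\alpha_s\,ds+\sqrt{2\nu}\,dB_s .
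\end{equation}
In particular, $u^\nu[\ff]\to u^0[\ff]$ uniformly as $\nu\to0$, and
\begin{equation}\label{comp}
\|u^\nu[\ff]-u^\nu[\ff']\|_\infty\le\int_0^T\|f_t-f'_t\|_\infty\,dt+\|g-g'\|_\infty .
\end{equation}

If $\nu>0$, then $Du$ is continuous and Lipschitz continuous in $x$, and the optimal trajectories solve
\[
dX_t=-D_pH(X_t,P_t)\,dt+\sqrt{2\nu}\,dB_t,\qquad P_t=Du(t,X_t).
\]
For fixed $\nu>0$, the function $Du$ and the process $(X,P)$ depend continuously, in the uniform norm, on $\ff\in C([0,T];C^2)\times C^2$. If $\ff$ is smooth, then $u$ is smooth in $(\nu,t,x)$.

If $\nu=0$ and $u(0,\cdot)$ is differentiable at $x$, then there is exactly one optimal trajectory starting from $x$ at time $0$. It is given by
\begin{equation}\label{ham}
\dot X_t=-D_pH(X_t,P_t),\qquad\dot P_t=D_xH(X_t,P_t)-Df_t(X_t),\qquad(X_0,P_0)=(x,Du(0,x)).
\end{equation}
In both cases we call $(X,P)$ the \emph{optimal pair}.

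An \emph{optimal flow} starting from $m_0$ is the flow of the laws of a random optimal trajectory whose initial law is $m_0$. It is unique if $\nu>0$ or if $m_0$ has a density, and it is then denoted by $m^\nu[\ff]$. A control which is optimal for $\ff$ can be used for any other cost $\ff'$. Therefore every optimal flow $m$ for $\ff$ satisfies
\begin{equation}\label{super}
\int\big(u^\nu[\ff'](0,x)-u^\nu[\ff](0,x)\big)m_0(dx)\le\la\ff'-\ff,m\ra .
\end{equation}

When $\nu>0$ and $\ff$ is smooth, we use the linearized operator $\cL=-\partial_t-\nu\Delta+D_pH(x,Du)\cdot D$. The following bounds are standard.

\begin{lem}\label{lem.apriori}
If $\|\ff\|\le R$, then $u=u^\nu[\ff]$ satisfies $|Du|\le C$ and $D^2u\le CI$. If, in addition, $\nu>0$ and $\ff$ is smooth, then, for every unit vector $\xi$,
\begin{equation}\label{second}
\cL u_{\xi\xi}\le\|f_t\|_{C^2}+C-c|Du_\xi|^2 .
\end{equation}
\end{lem}

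\begin{proof}
It suffices to consider $\nu>0$ and smooth $\ff$. Since $\cL Du=Df-D_xH$, the function $z=(1+|Du|^2)^{1/2}$ satisfies $\cL z\le|Df|+Cz$, and the maximum principle bounds $Du$. A second differentiation gives
\[
\cL u_{\xi\xi}=f_{\xi\xi}-D^2_{pp}H\,Du_\xi\cdot Du_\xi-2D^2_{px}H\,\xi\cdot Du_\xi-D^2_{xx}H\,\xi\cdot\xi .
\]
Now \eqref{H} and Young's inequality yield \eqref{second}, and the maximum principle bounds $u_{\xi\xi}$ from above.
\end{proof}

\subsection*{The notion of solution}
To a flow $m$ we associate the cost $\FF(m)=\big((F(\cdot,m_t))_{t\in[0,T]},G(\cdot,m_T)\big)$.

\begin{defn}
A pair $(u,m)$ is a solution of \eqref{MFG} if $u=u^\nu[\FF(m)]$ and $m$ is an optimal flow for $\FF(m)$ starting from $m_0$.
\end{defn}

For $\nu>0$ this is the usual notion. For $\nu=0$ and $m_0\in L^\infty$, it amounts to asking that $u$ be a viscosity solution and $m$ a bounded distributional solution. We refer to \cite{CDLL,CH,LL} for these facts and for existence.

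\section{The comparison at bounded densities}

\subsection*{The Hamilton-Jacobi equation}
We first freeze the cost and let only the viscosity vary.

\begin{prop}\label{prop.HJ}
Let $\|\ff\|\le R$ and $0\le\nu'\le\nu$. For all $t\in[0,T]$ and $\bar\rho\in\cP\cap L^\infty$,
\begin{equation}\label{HJ1}
-C\nu(1+\log\|\bar\rho\|_\infty)\le\int\big(u^\nu[\ff]-u^{\nu'}[\ff]\big)(t,x)\,\bar\rho(x)\,dx\le C\nu .
\end{equation}
Consequently,
\begin{equation}\label{HJ2}
-C\delta_\nu\le u^\nu[\ff]-u^{\nu'}[\ff]\le C\nu .
\end{equation}
\end{prop}

The argument rests on the next lemma, whose proof follows that of the proposition. Its second estimate is needed in section 3.

\begin{lem}\label{lem.hess}
Let $\nu>0$, let $\ff$ be smooth with $\|\ff\|\le R$, and let $u=u^\nu[\ff]$. If $\rho$ solves
\begin{equation}\label{FP}
\partial_s\rho=\nu\Delta\rho+\dv\big(\rho\,D_pH(x,Du)\big)\ \text{ in }(t,T)\times\T^d,\qquad\rho_t=\bar\rho\in\cP\cap L^\infty,
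\end{equation}
then
\[
\int_t^T\!\!\int|D^2u|\,\rho\,dx\,ds\le C(1+\log\|\bar\rho\|_\infty)\qquad\text{and}\qquad\int_t^T\!\!\int|D^2u|^2\rho\,dx\,ds\le C\|\bar\rho\|_\infty .
\]
\end{lem}

\begin{proof}[The proof of Proposition \ref{prop.HJ}]
By \eqref{comp} we may assume that $\ff$ is smooth. For positive viscosity, $w=\partial_\nu u^\nu[\ff]$ solves $\cL w=\Delta u$ with $w(T,\cdot)=0$. The solution of \eqref{FP} satisfies, for smooth $\phi$,
\begin{equation}\label{adj}
\frac d{ds}\int\phi\,\rho\,dx=-\int(\cL\phi)\,\rho\,dx .
\end{equation}
Therefore
\begin{equation}\label{dnu}
\int w(t,x)\bar\rho(x)\,dx=\int_t^T\!\!\int\Delta u\,\rho\,dx\,ds .
\end{equation}
By Lemmas \ref{lem.apriori} and \ref{lem.hess}, the right-hand side lies between $-C(1+\log\|\bar\rho\|_\infty)$ and $C$. Integrating with respect to the viscosity over $(\nu',\nu)$ gives \eqref{HJ1}.

To obtain \eqref{HJ2} at a point $(t,x)$, let $\bar\rho$ be uniform on the cube of side $\nu$ centered at $x$. Then $\log\|\bar\rho\|_\infty=d\log(1/\nu)$ and, by the gradient bound, the average in \eqref{HJ1} differs from the value at $x$ by at most $C\nu$.
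\end{proof}

\begin{proof}[The proof of Lemma \ref{lem.hess}]
We may assume that $\bar\rho$ is smooth and positive. Since $CI-D^2u\ge0$ and $Du$ is bounded, \eqref{H} and \eqref{trace} imply that $\dv(D_pH(x,Du))\le C-c|D^2u|$. Hence
\[
\frac d{ds}\int\rho\log\rho=-\nu\int\frac{|D\rho|^2}{\rho}+\int\rho\,\dv\big(D_pH(x,Du)\big)\le C-c\int|D^2u|\,\rho .
\]
The entropy is nonnegative at time $T$ and at most $\log\|\bar\rho\|_\infty$ at time $t$. This proves the first estimate.

Next we sum \eqref{second} over an orthonormal basis and apply \eqref{adj} to $\phi=\Delta u$. We find
\[
c\int_t^T\!\!\int|D^2u|^2\rho\le C+\int\Delta g\,\rho_T-\int\Delta u(t,\cdot)\,\bar\rho\le C+C\|\bar\rho\|_\infty\int|D^2u(t,\cdot)|,
\]
and the last integral is bounded by \eqref{key1}.
\end{proof}

\subsection*{The rate for arbitrary initial measures}
We now compare two equilibria with different viscosities and different initial measures. For monotone games the left-hand side of the next inequality is nonnegative, which gives \eqref{cross0}.

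\begin{prop}\label{prop.cross}
Let $(u,m)$ and $(u',m')$ solve \eqref{MFG} with viscosities $\nu\ge\nu'\ge0$ and initial measures $m_0,m_0'\in\cP$. Then
\begin{equation}\label{cross}
\la\FF(m)-\FF(m'),m-m'\ra\le\int(u-u')(0,x)(m_0-m_0')(dx)+C\delta_\nu .
\end{equation}
If $m_0\in L^\infty$, then $\delta_\nu$ may be replaced by $\nu(1+\log\|m_0\|_\infty)$. The constant does not depend on $m_0$ or $m_0'$.
\end{prop}

\begin{proof}
Set $\ff=\FF(m)$ and $\ff'=\FF(m')$. These costs are bounded by \eqref{FGlip}. With all value functions taken at time $0$, \eqref{super} gives
\[
\la\ff-\ff',m\ra\le\int\big(u-u^\nu[\ff']\big)dm_0\qquad\text{and}\qquad\la\ff'-\ff,m'\ra\le\int\big(u'-u^{\nu'}[\ff]\big)dm'_0 .
\]
In the first inequality we replace $u^\nu[\ff']$ by $u'=u^{\nu'}[\ff']$, using the lower bound in \eqref{HJ2} or in \eqref{HJ1}. In the second we use $u^{\nu'}[\ff]\ge u-C\nu$. The sum of the two is the claim.
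\end{proof}

\begin{thm}\label{thm.uniform}
Assume \eqref{strong}. There is $C$, independent of the initial measures, such that any two solutions as in Proposition \ref{prop.cross} satisfy
\[
\|u-u'\|_\infty^2\le C\big(\delta_\nu+\dd_1(m_0,m_0')\big).
\]
In particular, $\sup_{\T^d\times\cP}|U^\nu-U^0|\le C\delta_\nu^{1/2}$.
\end{thm}

\begin{proof}
By \eqref{HJ2}, \eqref{comp}, the Cauchy-Schwarz inequality and \eqref{strong},
\[
\|u-u'\|^2_\infty\le C\delta_\nu^2+C\la\FF(m)-\FF(m'),m-m'\ra .
\]
We conclude with \eqref{cross}, since $(u-u')(0,\cdot)$ is Lipschitz continuous by Lemma \ref{lem.apriori}.
\end{proof}

\subsection*{The common noise}
In this subsection only, we add the term $\sqrt{2\beta}\,dW_s$ to the dynamics in \eqref{control}, where $\beta>0$ and $W$ is a Brownian motion independent of $B$. Costs and flows are now random and adapted to $W$, and the pairing $\la\cdot,\cdot\ra$ includes an expectation. The number $u^\nu[\ff](0,x)$ is the infimum of the expected cost over the square integrable controls adapted to some filtration for which $(B,W)$ is a Brownian motion.

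An \emph{equilibrium} is a flow $m$ such that $m_t$ is the conditional law, given $W$, of a trajectory which is optimal for $\FF(m)$. Its \emph{value} is $u^\nu[\FF(m)](0,\cdot)$. Such games are studied in \cite{CDLL} for $\nu>0$ and in \cite{CS20,CS} for $\nu=0$.

\begin{thm}\label{thm.common}
Assume \eqref{strong}. The values $U$ and $U'$ of any two equilibria with viscosities $\nu\ge\nu'\ge0$ and initial measures $m_0,m_0'\in\cP$ satisfy $\|U-U'\|^2_\infty\le C(\delta_\nu+\dd_1(m_0,m_0'))$.
\end{thm}

\begin{proof}
Inequality \eqref{super}, and \eqref{comp} at time $0$ with an expectation on the right, follow from the definition of the value. The two previous proofs therefore apply once we know, at time $0$, the gradient bound and \eqref{HJ2} for the random costs $\ff=\FF(m)$.

Such a cost is a continuous adapted process with values in a compact subset of $C^2$. By \eqref{comp} and density, we may assume that there are times $0=t_0<\dots<t_J=T$ such that
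\[
f_t=f^j(\cdot,W_{t_1},\dots,W_{t_j})\ \text{ on }[t_j,t_{j+1}),\qquad g=f^J(\cdot,W_{t_1},\dots,W_{t_J}),
\]
where the $f^j$ are smooth with bounded derivatives, and their $C^2$ norms in $x$ are bounded by a constant depending only on $F$ and $G$. The value is continuous in the viscosity, so we may also take the latter positive.

In the variable $y=x-\sqrt{2\beta}\,W_t$, the value function is $v(t,y,W_t)$, where, on $[t_j,t_{j+1}]$ and with $W_{t_1},\dots,W_{t_j}$ as parameters, $v$ is the smooth solution of
\[
-\partial_tv-\nu\Delta_yv-\tfrac12\Delta_wv+H(y+\sqrt{2\beta}\,w,D_yv)=f^j(y+\sqrt{2\beta}\,w,W_{t_1},\dots,W_{t_j}).
\]
The terminal condition is given by $g$ on the last interval and by continuity on the others. The term $\Delta_wv$ does not affect the proof of Lemma \ref{lem.apriori}, so $|D_yv|\le C$ and $D^2_yv\le CI$.

For each path of $W$, let $\rho$ solve \eqref{FP} from time $0$ with the vector field $D_pH(y+\sqrt{2\beta}\,W_t,D_yv(t,y,W_t))$. The first estimate of Lemma \ref{lem.hess} uses only the two bounds just obtained, and so it holds path by path. It\^o's formula for $\int\partial_\nu v(t,y,W_t)\rho_t(y)\,dy$ gives \eqref{dnu} at time $0$, with $\E\int_0^T\!\int\Delta_yv\,\rho$ on the right. Then \eqref{HJ2} follows as before.
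\end{proof}

\section{The optimal rate for monotone games}

In this section and the next one, $m_0\in\cP$ is a fixed density in $L^\infty\cap BV$, and the constants also depend on $\|m_0\|_\infty+\int|Dm_0|$. All optimal trajectories start from the same random variable $X_0$, which has law $m_0$ and is independent of $B$.

\subsection*{The convergence of the equilibria}

\begin{thm}\label{thm.main}
Assume \eqref{mono} and $m_0\in L^\infty\cap BV$. If $(u^\nu,m^\nu)$ and $(u^0,m^0)$ solve \eqref{MFG} with viscosities $\nu$ and $0$, then
\[
\cE(u^\nu,m^\nu;u^0,m^0)\le C\delta_\nu .
\]
Moreover, the corresponding optimal pairs satisfy
\[
\E\sup_{t\in[0,T]}\big(|X^\nu_t-X^0_t|^2+|P^\nu_t-P^0_t|^2\big)\le C\delta_\nu.
\]
\end{thm}

The main ingredient is an estimate on the response of the optimal flow to the cost and to the viscosity. It involves no monotonicity. We state it here and prove it in the next subsection.

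\begin{prop}\label{prop.resp}
Let $\ff,\ff'$ be costs with $\|\ff\|,\|\ff'\|\le R$, and assume that $f\in C([0,T];C^3)$ with $\sup_t\|f_t\|_{C^3}\le R$. Let $Z$ be the optimal pair for $\ff'$ with viscosity $\nu\ge0$, let $\bar Z$ be the optimal pair for $\ff$ with viscosity $0$, and set $\ep=\delta_\nu+\|\ff-\ff'\|$. Then, for all $s\in[0,T]$ and $\varphi\in C^2(\T^d\times\R^d)$ with $\|\varphi\|_{C^2}\le1$,
\begin{equation}\label{resp1}
|\E\varphi(Z_s)-\E\varphi(\bar Z_s)|\le C\ep\qquad\text{and}\qquad\E\sup_{t\in[0,T]}|Z_t-\bar Z_t|^2\le C\ep .
\end{equation}
In particular, there is a constant $K\ge1$ such that
\begin{equation}\label{resp2}
\cE\big(u^\nu[\ff'],m^\nu[\ff'];u^0[\ff],m^0[\ff]\big)\le K\big(\delta_\nu+\|\ff-\ff'\|\big).
\end{equation}
\end{prop}

\begin{proof}[The proof of Theorem \ref{thm.main}]
Set $\ff=\FF(m^0)$, $\ff^\nu=\FF(m^\nu)$ and $r=\|m^\nu-m^0\|_*$. Then $m^0=m^0[\ff]$, $m^\nu=m^\nu[\ff^\nu]$ and $r\le2$. By \eqref{FGlip}, there is a constant $\Lambda$ such that
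\begin{equation}\label{Lambda}
\|\ff^\nu-\ff\|\le\Lambda r .
\end{equation}

Let $\tau\in[0,1]$ and let $\hh$ be a cost with $\|\hh\|\le\tau$. Again by \eqref{FGlip}, Proposition \ref{prop.resp} applies to $\ff'=\ff$, $\ff'=\ff+\hh$ and $\ff'=\ff^\nu$, with a constant $K$ that does not depend on $\hh$.

We write \eqref{super}, with viscosity $\nu$, for the three steps of the cycle $\ff\to\ff^\nu\to\ff+\hh\to\ff$. The value functions cancel in the sum, and we obtain
\[
0\le\la\ff^\nu-\ff,m^\nu[\ff]\ra+\la\ff+\hh-\ff^\nu,m^\nu\ra-\la\hh,m^\nu[\ff+\hh]\ra .
\]
The three increments of the cost add up to zero, so we may subtract $m^0$ from each flow. After rearranging, and in view of \eqref{resp2} and \eqref{Lambda},
\begin{align*}
\la\ff^\nu-\ff,m^\nu-m^0\ra-\la\hh,m^\nu-m^0\ra&\le\la\ff^\nu-\ff,m^\nu[\ff]-m^0\ra-\la\hh,m^\nu[\ff+\hh]-m^0\ra\\
&\le\Lambda Kr\delta_\nu+K\tau(\delta_\nu+\tau).
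\end{align*}
By \eqref{dual}, the supremum of $-\la\hh,m^\nu-m^0\ra$ over all such $\hh$ is $\tau r$. The choice $\tau=r/(2K)\le1$ gives
\begin{equation}\label{quad}
\la\ff^\nu-\ff,m^\nu-m^0\ra+\frac{r^2}{4K}\le\Big(\Lambda K+\frac12\Big)r\,\delta_\nu .
\end{equation}
The first term is nonnegative by \eqref{mono}. Hence $r\le C\delta_\nu$ and, by \eqref{Lambda}, $\|\ff^\nu-\ff\|\le C\delta_\nu$. Both claims now follow from Proposition \ref{prop.resp} with $\ff'=\ff^\nu$.
\end{proof}

Note that \eqref{quad} leaves some room. The theorem remains true if \eqref{mono} is replaced by
\[
\la\FF(m)-\FF(m'),m-m'\ra\ge-\frac{1}{8K}\|m-m'\|_*^2\qquad\text{for all flows }m,m'.
\]
The case $\nu=0$ then shows that the first-order system has a unique solution. For given $H$, $T$ and $m_0$, this covers all sufficiently weak couplings.

\subsection*{The response of the optimal flow}

\begin{proof}[The proof of Proposition \ref{prop.resp}]
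Set $v=u^0[\ff]$ and $v'=u^\nu[\ff']$. By \eqref{comp} and \eqref{HJ2},
\begin{equation}\label{vv}
\|v-v'\|_\infty\le C\ep .
\end{equation}
If $\nu>0$, we may assume by approximation that $\ff'$ is smooth.

Consider the Hamiltonian vector field of the cost $\ff$,
\[
b(t,z)=\big(-D_pH(x,p),\,D_xH(x,p)-Df_t(x)\big),\qquad z=(x,p),
\]
and let $\zeta_{t,s}$ be its flow from time $t$ to time $s$. In view of \eqref{H}, the flow is global, and momenta that are initially bounded remain bounded. Since $b$ has two continuous derivatives in $z$, so does $\zeta_{t,s}$, with bounds that are uniform for bounded $p$. By Lemma \ref{lem.apriori} and \eqref{ham}, the gradients $Dv$, $Dv'$ and the momenta of $Z$ and $\bar Z$ stay in a closed ball $\mathcal O$ of radius $C$. Moreover,
\[
\bar Z_s=\zeta_{0,s}(\bar Z_0),\qquad\bar Z_0=(X_0,Dv(0,X_0)),\qquad Z_0=(X_0,Dv'(0,X_0)).
\]

We claim that $Z=(X,P)$ satisfies
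\begin{equation}\label{dZ}
dZ_t=b(t,Z_t)\,dt+\big(0,(Df_t-Df'_t)(X_t)\big)\,dt+dN_t
\end{equation}
for a continuous martingale $N$ with $N_0=0$ and $\E|N_T|^2\le C\nu$. For $\nu=0$, this is \eqref{ham} with $N=0$. For $\nu>0$, It\^o's formula for $P_t=Dv'(t,X_t)$ and the equation $\cL Dv'=Df'-D_xH$ give \eqref{dZ} with
\[
dN_t=\sqrt{2\nu}\,\big(dB_t,\,D^2v'(t,X_t)\,dB_t\big).
\]
The law of $X_t$ solves \eqref{FP} with initial density $m_0$. The second estimate of Lemma \ref{lem.hess} therefore yields
\[
\E|N_T|^2=2\nu\,\E\int_0^T\big(d+|D^2v'(t,X_t)|^2\big)dt\le C\nu .
\]

Fix $s$ and $\varphi$, and set $\Psi(t,z)=\varphi(\zeta_{t,s}(z))$ for $t\le s$. This function is $C^1$ in $t$ and $C^2$ in $z$, its $C^2$ norm on $\T^d\times\mathcal O$ is at most $C$, and $\partial_t\Psi+b\cdot D_z\Psi=0$. By It\^o's formula and \eqref{dZ},
\[
|\E\varphi(Z_s)-\E\Psi(0,Z_0)|\le C\|\ff-\ff'\|+C\,\E|N_T|^2\le C\ep .
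\]
On the other hand, $\varphi(\bar Z_s)=\Psi(0,\bar Z_0)$, and \eqref{key2} and \eqref{vv} give
\[
|\E\Psi(0,Z_0)-\E\Psi(0,\bar Z_0)|=\Big|\int\big(\Psi(0,x,Dv'(0,x))-\Psi(0,x,Dv(0,x))\big)m_0(x)\,dx\Big|\le C\ep .
\]
This proves the first estimate in \eqref{resp1}.

Since $b$ is Lipschitz continuous in $z\in\R^d\times\mathcal O$, \eqref{dZ} and Gronwall's lemma imply that
\[
\sup_t|Z_t-\bar Z_t|\le C\Big(|Z_0-\bar Z_0|+\|\ff-\ff'\|+\sup_t|N_t|\Big).
\]
Here $\E|Z_0-\bar Z_0|^2\le C\|m_0\|_\infty\ep$ by \eqref{key1} and \eqref{vv}, $\|\ff-\ff'\|^2\le2R\ep$, and $\E\sup_t|N_t|^2\le C\nu$ by Doob's inequality. The second estimate in \eqref{resp1} follows. Finally, \eqref{resp2} is a consequence of \eqref{vv} and \eqref{resp1}.
\end{proof}

\section{The optimal rate without monotonicity}

For general couplings an equilibrium may be degenerate, and we exclude this by perturbing the costs. Proposition \ref{prop.resp} only says that the best response is Lipschitz continuous, but this is enough for a Sard type argument.

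Let $\mathcal Y=C([0,T];C^3(\T^d))\times C^3(\T^d)$, with the norm $|\ff|_3=\sup_t\|f_t\|_{C^3}+\|g\|_{C^3}$. Let $V_n\subset\mathcal Y$ be the finite dimensional space of pairs $\kk=(k,\ell)$ of trigonometric polynomials of degree at most $n$ in each space variable, the coefficients of $k$ being polynomials of degree at most $n$ in time. We denote by $\mathcal S_\nu(\kk)$ the set of solutions of \eqref{MFG} with $F(x,m)+k(t,x)$ and $G(x,m)+\ell(x)$ in place of $F$ and $G$.

\begin{thm}\label{thm.generic}
Assume that $m_0\in L^\infty\cap BV$. There is $n_0$ such that, for every $n\ge n_0$ and Lebesgue almost every $\kk\in V_n$ with $|\kk|_3<1$, the set $\mathcal S_0(\kk)$ has a finite and odd number of elements. Moreover, there are $C,\nu_0>0$, which depend on $n$ and $\kk$, such that, for $\nu\le\nu_0$,
\begin{enumerate}
\item[(i)] every $(u^\nu,m^\nu)\in\mathcal S_\nu(\kk)$ satisfies \eqref{rate} with some $(u^0,m^0)\in\mathcal S_0(\kk)$, and
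\item[(ii)] every $(u^0,m^0)\in\mathcal S_0(\kk)$ satisfies \eqref{rate} with some $(u^\nu,m^\nu)\in\mathcal S_\nu(\kk)$.
\end{enumerate}
\end{thm}

Define $\cT^\nu:\mathcal Y\to\mathcal Y$ by $\cT^\nu(\ff)=\FF(m^\nu[\ff])$. The map $\ff\mapsto(u^\nu[\ff],m^\nu[\ff])$ is a bijection from the set of solutions of
\begin{equation}\label{fix}
\ff=\cT^\nu(\ff)+\kk
\end{equation}
onto $\mathcal S_\nu(\kk)$. By \eqref{FGlip}, there is $R_0$ such that $|\cT^\nu(\ff)|_3\le R_0$ for all $\nu$ and $\ff$. Let $\mathcal B$ be the closed ball of $\mathcal Y$ with center $0$ and radius $3R_0+3$. We use the following properties, which are checked at the end of the section.

\begin{lem}\label{lem.compact}
Each $\cT^\nu$ is continuous on $\mathcal B$ and maps it into a compact set, and
\begin{equation}\label{Tlip}
|\cT^\nu(\ff')-\cT^0(\ff)|_3\le C\big(\delta_\nu+|\ff-\ff'|_3\big)\qquad\text{for }\ff,\ff'\in\mathcal B .
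\end{equation}
Moreover, the quotients $(\cT^0(\ff)-\cT^0(\ff'))/|\ff-\ff'|_3$, with $\ff\ne\ff'$ in $\mathcal B$, form a relatively compact subset of $\mathcal Y$.
\end{lem}

\begin{proof}[The proof of Theorem \ref{thm.generic}]
We first reduce \eqref{fix} with $\nu=0$ to an equation in $V_n$. Let $\Pi_n:\mathcal Y\to V_n$ take the Fej\'er mean in space and the Bernstein polynomial in time. These linear operators have norm at most $1$ and converge to the identity uniformly on compact sets. By Lemma \ref{lem.compact}, there is $n_0$ such that, for $n\ge n_0$, the map $(I-\Pi_n)\cT^0$ is $\frac12$-Lipschitz on $\mathcal B$. We fix such an $n$ and write $\Pi=\Pi_n$ and $Q=I-\Pi$.

Let $\mathcal D=\{v\in V_n:|v|_3\le R_0+2\}$. For $v\in\mathcal D$, the map $\ff\mapsto v+Q\cT^0(\ff)$ is a contraction of $\mathcal B$. Its fixed point $S(v)$ satisfies $|S(v)|_3\le3R_0+2$ and is $2$-Lipschitz in $v$. Hence
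\[
\Theta(v)=v-\Pi\cT^0(S(v))
\]
is a Lipschitz map from $\mathcal D$ to $V_n$, and $|\Theta(v)-v|_3\le R_0$. For $\kk\in V_n$ with $|\kk|_3<1$, the map $S$ is a bijection from $\Theta^{-1}(\kk)$ onto the set of solutions of \eqref{fix} with $\nu=0$. Its inverse is $\ff\mapsto\Pi\cT^0(\ff)+\kk$. The set $\Theta^{-1}(\kk)$ lies in the interior of $\mathcal D$, and the linear homotopy to the identity shows that the Brouwer degree of $\Theta$ at $\kk$ is $1$.

By Rademacher's theorem and the area formula \cite{EG}, the set of points where $\Theta$ is not differentiable, or has a singular derivative, is mapped by $\Theta$ onto a null set. We take $\kk$ outside this null set. Every point of $\Theta^{-1}(\kk)$ is then isolated and has local degree $\pm1$. Thus $\Theta^{-1}(\kk)$ has a finite and odd number of elements. Furthermore,
\begin{equation}\label{regular}
\operatorname{dist}\big(v,\Theta^{-1}(\kk)\big)\le C|\Theta(v)-\kk|_3\qquad\text{for all }v\in\mathcal D .
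\end{equation}
Indeed, near $\Theta^{-1}(\kk)$ this follows from the invertibility of the derivative, and elsewhere from compactness.

To prove (i), let $\ff^\nu$ solve \eqref{fix} and set $v=\Pi\cT^\nu(\ff^\nu)+\kk\in\mathcal D$. Then $\ff^\nu\in\mathcal B$ and, with $\mathbf r=\cT^\nu(\ff^\nu)-\cT^0(S(v))$,
\[
\ff^\nu-S(v)=Q\mathbf r\qquad\text{and}\qquad\Theta(v)-\kk=\Pi\mathbf r .
\]
By \eqref{Tlip} and the choice of $n$, we have $|Q\mathbf r|_3\le C\delta_\nu+\frac12|\ff^\nu-S(v)|_3$. Hence $|\ff^\nu-S(v)|_3\le C\delta_\nu$, and then $|\mathbf r|_3\le C\delta_\nu$. By \eqref{regular}, there is $\bar v\in\Theta^{-1}(\kk)$ with $|v-\bar v|_3\le C\delta_\nu$. It follows that $|\ff^\nu-S(\bar v)|_3\le C\delta_\nu$, and \eqref{resp2} gives \eqref{rate}.

To prove (ii), fix $\bar v\in\Theta^{-1}(\kk)$ and let $A=D\Theta(\bar v)$. For $v\in\mathcal D$ and $z\in\mathcal Y$ with $|z|_3\le1$, set $\mathbf r=\cT^\nu(S(v)+z)-\cT^0(S(v))$ and
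\[
\Xi(v,z)=\big(v-A^{-1}(\Theta(v)-\kk-\Pi\mathbf r),\ Q\mathbf r\big).
\]
The map $\Xi$ is continuous and compact. As above, $|Q\mathbf r|_3\le C_1\delta_\nu+\frac12|z|_3$. If $|z|_3\le2C_1\delta_\nu$, then \eqref{Tlip} also gives $|A^{-1}\Pi\mathbf r|_3\le C_2\delta_\nu$. Finally, for $v$ close to $\bar v$,
\[
|v-\bar v-A^{-1}(\Theta(v)-\kk)|_3\le\tfrac12|v-\bar v|_3 .
\]
Hence, for small $\nu$, the map $\Xi$ preserves the closed convex set
\[
\{(v,z):|v-\bar v|_3\le2C_2\delta_\nu,\ |z|_3\le2C_1\delta_\nu\}.
\]
By Schauder's theorem it has a fixed point $(v,z)$ there. For $\ff^\nu=S(v)+z$, the two fixed point equations read $v=\Pi\cT^\nu(\ff^\nu)+\kk$ and $\ff^\nu=v+Q\cT^\nu(\ff^\nu)$. Thus $\ff^\nu$ solves \eqref{fix}. Since $|\ff^\nu-S(\bar v)|_3\le C\delta_\nu$, we conclude again with \eqref{resp2}.
\end{proof}

\begin{proof}[The proof of Lemma \ref{lem.compact}]
Estimate \eqref{Tlip} follows from \eqref{resp2} and \eqref{FGlip}. It gives the continuity of $\cT^0$. For $\nu>0$, continuity follows from that of the optimal pair with respect to the cost. The drifts are bounded for $\ff\in\mathcal B$, so the flows $m^\nu[\ff]$ are uniformly $\frac12$-H\"older continuous for $\dd_1$. They therefore lie in a compact subset of $C([0,T];\cP)$, whose image under $\FF$ is compact in $\mathcal Y$.

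For the last claim, let $m=m^0[\ff]$, $m'=m^0[\ff']$ and $\sigma_t=(m_t-m_t')/|\ff-\ff'|_3$. By \eqref{resp2}, $\|\sigma_t\|_{-3}\le\|\sigma_t\|_{-2}\le C$. Given $\phi\in C^3(\T^d)$, \eqref{ham} shows that $\frac d{dt}\int\phi\,dm_t$ is the expectation of $\varphi(x,p)=-D\phi(x)\cdot D_pH(x,p)$ at the optimal pair, and likewise for $m'$. After cutting off $\varphi$ for large $p$, we may apply \eqref{resp1}, which gives
\[
\|\sigma_t-\sigma_s\|_{-3}\le C|t-s| .
\]
By \eqref{FG}, the first component of the quotient is $\int\bar K(t,x,y)\sigma_t(dy)$, where
\[
\bar K(t,x,y)=\int_0^1K_F\big(x,m'_t+\tau(m_t-m_t'),y\big)d\tau .
\]
For $i\le3$, the maps $(t,x)\mapsto D^i_x\bar K(t,x,\cdot)\in C^3(\T^d)$ are bounded and equicontinuous, uniformly in $\ff$ and $\ff'$. Hence the same is true of the space derivatives of order at most $3$ of the first component. The second component is treated in the same way, and the Arzel\`a-Ascoli theorem applies.
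\end{proof}

\section{The optimality of the rates}

In both examples $T=1$, $H(x,p)=|p|^2/2$ and $F=0$. For a terminal cost $g$, the Hopf-Lax and Hopf-Cole formulas give
\begin{equation}\label{hopf}
u^0(0,x)=\min_{z\in\R^d}E(x,z),\qquad u^\nu(0,x)=-2\nu\log\Big((4\pi\nu)^{-d/2}\int_{\R^d}e^{-E(x,z)/2\nu}dz\Big),
\end{equation}
where $E(x,z)=\frac12|x-z|^2+g(z)$. For $\nu=0$, the optimal trajectories from $x$ are the segments joining $x$ to a minimizer of $E(x,\cdot)$. For $\nu>0$, the optimal trajectory is a Doob transform of $\sqrt{2\nu}B$, and the law of $X_1$ given $X_0=x$ has a density proportional to $e^{-E(x,\cdot)/2\nu}$.

We fix a smooth $1$-periodic function $g_0$ on $\R$ such that $\Gamma(z)=z^2/2+g_0(z)$ is nonnegative on $[-\frac12,\frac12]$, vanishes there exactly on $[-\frac1{16},\frac1{16}]\cup\{\pm\frac14\}$, and satisfies $\Gamma''(\pm\frac14)>0$. Such a function is obtained by choosing $\Gamma$ first, equal to $z^2/2$ near $\pm\frac12$. By periodicity, $\Gamma>0$ outside $[-\frac12,\frac12]$, and therefore
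\begin{equation}\label{wells}
\Gamma(z)\ge c\big(|z|-\tfrac14\big)^2\qquad\text{for }|z|\ge\tfrac18 .
\end{equation}
The noise makes the wide well cheaper than the two narrow ones by an amount of order $\delta_\nu$. Both examples exploit this.

\subsection*{A smooth initial density}
The first of the three lower bounds below is of the type found in \cite{QSTY,ChD}.

\begin{prop}\label{prop.ex1}
Let $G(x,m)=g_0(x_1)$ and $m_0\equiv1$. For small $\nu$, each of the quantities $\|u^\nu-u^0\|_\infty$, $\|m^\nu_1-m^0_1\|_{-2}$ and $\dd_2^2(m^\nu_1,m^0_1)$ is at least $c\,\delta_\nu$.
\end{prop}

\begin{proof}
Only the first coordinate matters, so we take $d=1$. Then $E(x,z)=\Gamma(z)-xz+x^2/2$. By \eqref{hopf}, $u^0(0,0)=0$, while
\[
u^\nu(0,0)\le-2\nu\log\big(\tfrac18(4\pi\nu)^{-1/2}\big)\le-\delta_\nu+C\nu .
\]

If $x>0$ and $z<\frac14$, then $E(x,z)>E(x,\frac14)$. A symmetric statement holds for $x<0$. By periodicity, a minimizer of $E(x,\cdot)$ can belong to $(-\frac14,\frac14)+\mathbb Z$ only if $x\in\mathbb Z$. Thus $m^0_1$ gives no mass to $(-\frac14,\frac14)$.

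Now let $|x|\le\delta_\nu$. Since $\Gamma=0$ on $[-\frac1{16},\frac1{16}]$,
\[
\int_{|z|\le1/8}e^{(xz-\Gamma(z))/2\nu}dz\ge\frac18 ,
\]
whereas \eqref{wells} gives
\[
\int_{|z|\ge1/8}e^{(xz-\Gamma(z))/2\nu}dz\le C\nu^{1/2}e^{|x|/8\nu+Cx^2/\nu}\le C\nu^{3/8}.
\]
For small $\nu$, a viscous player starting from such an $x$ therefore ends in $[-\frac18,\frac18]$ with probability at least $\frac12$. Hence $m^\nu_1([-\frac18,\frac18])\ge\delta_\nu$. This mass has to travel a distance at least $\frac18$ to reach the support of $m_1^0$, so $\dd_2^2(m^\nu_1,m_1^0)\ge\delta_\nu/64$. The remaining bound follows by testing against a smooth nonnegative function supported in $(-\frac14,\frac14)$ and equal to $1$ on $[-\frac18,\frac18]$.
\end{proof}

\subsection*{A concentrated initial measure}
When the whole population starts on a shock, the coupling can amplify the error to its square root.

\begin{prop}\label{prop.ex2}
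Let $d\ge2$. There is a smooth coupling $G$ satisfying \eqref{FG} and \eqref{strong} such that, for small $\nu$,
\[
\sup_{\T^d\times\cP}|U^\nu-U^0|\ge c\,\delta_\nu^{1/2}.
\]
\end{prop}

\begin{proof}
It is enough to take $d=2$. Let $\chi$ and $\omega$ be smooth $1$-periodic functions with $0\le\chi\le1$, $\chi=1$ on $[-\frac18,\frac18]$, $\chi(\frac14)=0$, and $\omega(y)=y$ for $|y|\le\frac14$. Set
\[
\psi(x)=\chi(x_1)\omega(x_2)\qquad\text{and}\qquad G(x,m)=g_0(x_1)+\psi(x)\int\psi\,dm .
\]
This coupling satisfies \eqref{FG} and \eqref{strong}. Let $\eta=\delta_\nu^{1/2}$ and let $m_0$ be the Dirac mass at $(0,\eta)$.

The segment from $(0,\eta)$ to $(\frac14,\eta)$ is optimal for the terminal cost $g_0(x_1)$, and $\psi$ vanishes at its end point. It therefore defines a solution of the first-order system with this terminal cost. By \eqref{hopf}, $U^0(\bar x,m_0)=0$ at the point $\bar x=(0,-\frac14)$.

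For $\theta\in\R$, let $I(\theta)$ be the mean of $\psi$ under the probability density on $\R^2$ proportional to
\[
\exp\Big(-\frac1{2\nu}\Big[\Gamma(z_1)+\frac12(z_2-\eta)^2+\theta\psi(z)\Big]\Big).
\]
The derivative of $I$ is a negative multiple of a variance, so $I$ is nonincreasing. The number $\theta^\nu=\int\psi\,dm^\nu_1$ is the solution of $\theta^\nu=I(\theta^\nu)$.

We evaluate $I$ at $\theta_0=\eta/4$. Replacing $\omega(z_2)$ by $z_2$ changes the integrals involved only on $\{|z_2|>\frac14\}$, and hence by $O(e^{-c/\nu})$. The integration in $z_2$ is then Gaussian, and we obtain
\[
I(\theta_0)=\frac{\int_\R\chi\,(\eta-\theta_0\chi)\,e^{-(\Gamma+q)/2\nu}\,dz_1}{\int_\R e^{-(\Gamma+q)/2\nu}\,dz_1}+O(e^{-c/\nu}),\qquad q=\theta_0\eta\chi-\tfrac12\theta_0^2\chi^2 .
\]
Since $0\le q\le\delta_\nu/4$, we have $\nu^{1/8}\le e^{-q/2\nu}\le1$. The interval $|z_1|\le\frac18$, where $\chi=1$, contributes at least $\nu^{1/8}/8$ to the denominator. By \eqref{wells}, its complement contributes at most $C\nu^{1/2}$. Therefore $I(\theta_0)=(\frac34+o(1))\eta\ge\theta_0$ for small $\nu$. As $I$ is nonincreasing, it follows that $\theta^\nu\ge\eta/4$.

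A player who stays at $\bar x$ pays $G(\bar x,m_1^\nu)=-\theta^\nu/4$. The upper bound in \eqref{HJ2} now gives
\[
U^\nu(\bar x,m_0)-U^0(\bar x,m_0)\le u^0[\FF(m^\nu)](0,\bar x)+C\nu\le-\frac{\delta_\nu^{1/2}}{16}+C\nu ,
\]
which proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Baillon, J.-B., and Haddad, G. (1977). Quelques propri\'et\'es des op\'erateurs angle-born\'es et $n$-cycliquement monotones. Israel J. Math., 26, 137--150.

\bibitem{Be} Bertucci, C. (2021). Monotone solutions for mean field games master equations: finite state space and optimal stopping. J. \'Ec. polytech. Math., 8, 1099--1132.

\bibitem{BN} Bressan, A., and Nguyen, K. T. (2023). Generic properties of first-order mean field games. Dyn. Games Appl., 13.

\bibitem{CaSi} Cannarsa, P., and Sinestrari, C. (2004). {\sc Semiconcave functions, Hamilton-Jacobi equations, and optimal control.} Birkh\"auser.

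\bibitem{CDLL} Cardaliaguet, P., Delarue, F., Lasry, J.-M., and Lions, P.-L. (2019). {\sc The master equation and the convergence problem in mean field games.} Princeton University Press.

\bibitem{CH} Cardaliaguet, P., and Hadikhanloo, S. (2017). Learning in mean field games: the fictitious play. ESAIM Control Optim. Calc. Var., 23, 569--591.

\bibitem{CS20} Cardaliaguet, P., and Souganidis, P. E. (2020). On first order mean field game systems with a common noise. arXiv:2009.12134.

\bibitem{CS} Cardaliaguet, P., and Souganidis, P. E. (2021). Weak solutions of the master equation for Mean Field Games with no idiosyncratic noise. arXiv preprint.

\bibitem{ChD} Chaintron, L.-P., and Daudin, S. (2025). Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations. arXiv preprint.

\bibitem{CiaG} Ciampa, G., and Goffi, A. (2026). On the rate of the vanishing viscosity approximation for Mean Field Games with nonlocal coupling. arXiv:2607.07526.

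\bibitem{CirG} Cirant, M., and Goffi, A. (2025). Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case. arXiv preprint.

\bibitem{CL} Crandall, M. G., and Lions, P.-L. (1984). Two approximations of solutions of Hamilton-Jacobi equations. Math. Comp., 43, 1--19.

\bibitem{Ev} Evans, L. C. (2010). Adjoint and compensated compactness methods for Hamilton-Jacobi PDE. Arch. Ration. Mech. Anal., 197, 1053--1088.

\bibitem{EG} Evans, L. C., and Gariepy, R. F. (1992). {\sc Measure theory and fine properties of functions.} CRC Press.

\bibitem{FS} Fleming, W. H., and Soner, H. M. (2006). {\sc Controlled Markov processes and viscosity solutions} (2nd ed.). Springer.

\bibitem{GPV} Gomes, D. A., Pimentel, E. A., and Voskanyan, V. (2016). {\sc Regularity theory for mean-field game systems.} Springer.

\bibitem{HMC} Huang, M., Malham\'e, R. P., and Caines, P. E. (2006). Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle. Commun. Inf. Syst., 6, 221--252.

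\bibitem{LL} Lasry, J.-M., and Lions, P.-L. (2007). Mean field games. Jpn. J. Math., 2, 229--260.

\bibitem{LT} Lin, C.-T., and Tadmor, E. (2001). $L^1$-stability and error estimates for approximate Hamilton-Jacobi solutions. Numer. Math., 87, 701--735.

\bibitem{Li} Lions, P.-L. Lectures on mean field games, Coll\`ege de France.

\bibitem{QSTY} Qian, J., Sprekeler, T., Tran, H. V., and Yu, Y. (2024). Optimal rate of convergence in periodic homogenization of viscous Hamilton-Jacobi equations. Multiscale Model. Simul., 22.

\bibitem{Ra} Rader, T. (1973). Nice demand functions. Econometrica, 41, 913--935.

\bibitem{Sm} Smale, S. (1965). An infinite dimensional version of Sard's theorem. Amer. J. Math., 87, 861--866.

\bibitem{TT} Talay, D., and Tubaro, L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. Stochastic Anal. Appl., 8, 483--509.

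\bibitem{TZ} Tang, W., and Zhang, Y. P. (2023). The convergence rate of vanishing viscosity approximations for mean field games. arXiv:2303.14560.

\bibitem{YDT} Yu, W., Du, Q., and Tang, W. (2025). Beyond separability: convergence rate of vanishing viscosity approximations to mean field games via FBSDE stability. arXiv:2505.18529.

\end{thebibliography}

\end{document}
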